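\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Hat Guessing on Triangle-Free Graphs\\ through Local Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the hat game on a graph, each vertex holds a random bit, sees the bits of its neighbors, and either guesses its own bit or passes. The team wins if somebody guesses and nobody is wrong. Feige conjectured that no strategy does better than the best strategy on a largest clique, which for triangle-free graphs means a winning probability of at most $1/2$. He proved an upper bound of $2/3$ for these graphs, and Hod and Krzywkowski showed that $2/3$ is the best possible bound when visibility is allowed to be one-sided. It is shown here that the bound is not tight for undirected graphs. On every triangle-free graph, regardless of its size, degrees or chromatic number, the winning probability is at most $13/20$. Consequently no graph has a value strictly between $13/20$ and $3/4$. A strategy close to $2/3$ would have to nearly partition the cube of hat assignments into triples, each made of one losing and two winning assignments. Using the fact that adjacent players observe disjoint sets of hats, every such triple is found to meet a subcube, from a fixed nested family, in which the strategy is wasteful. A maximal inequality then limits the number of triples. The conjectured value $1/2$ is not reached, and the conjecture itself remains open.
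\end{abstract}
\newpage

\section{Introduction}
Guessing games with side information are well understood when every player sees every other player, because optimal strategies then correspond to familiar codes. Much less is known when the side information is described by an arbitrary graph. A natural way to play on a graph is to use only its cliques, and the basic question is whether anything can be gained by doing otherwise. This work is concerned with that question for the hat game with passing, on graphs whose largest cliques are single edges.

\subsection{The Hat Game on a Graph}
In Ebert's game \cite{Ebert}, each of $n$ players wears a hat of one of two colors, chosen independently and uniformly. Each player sees all hats except their own. Simultaneously, the players either guess their own colors or pass, and they win if there is at least one guess and all guesses are right. Any single guess is wrong half of the time, but the team can arrange for its wrong guesses to occur together and for its right guesses to occur apart. Optimal strategies are equivalent to smallest binary codes of covering radius one \cite{Lenstra_Seroussi}.

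Krzywkowski \cite{Krzywkowski_graph} introduced the version in which the players are the vertices of a graph $G$ and see only their neighbors. The best winning probability is called the \emph{hat number}, $h(G)$. Feige \cite{Feige} conjectured that
\begin{equation}
h(G)=h(K_{\omega(G)}),\label{eq:conjecture}
\end{equation}
where $\omega(G)$ is the clique number of $G$. Since $h(K_1)=h(K_2)=1/2$, the conjecture predicts the value $1/2$ for every triangle-free graph.

\subsubsection{Example}\label{sec:edge}
Consider two adjacent players, with the colors written as $0$ and $1$. Each guesses $1$ on seeing a $0$, and passes on seeing a $1$. We will call this the \emph{edge strategy}. Its outcomes are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$00$&$01$&$10$&$11$\\\hline
both are wrong&win&win&nobody guesses\\\hline
\end{tabular}
\end{center}
The winning probability is only $1/2$. However, the first three assignments are used very efficiently, with two wins for one loss. If the assignment $11$ could be put to equally good use, the team would win with probability $2/3$.

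With one-sided visibility this can be done \cite{Hod_Krzywkowski}. Take $m$ pairs of players. Let each player see their partner and both members of every earlier pair. A pair plays the edge strategy if all earlier pairs show $11$, and passes otherwise. The winning probability is
\begin{equation}
\frac12\left(1+\frac14+\cdots+\frac1{4^{m-1}}\right)=\frac23\left(1-4^{-m}\right),\label{eq:chain}
\end{equation}
even though no three players all see each other. In an undirected graph, the same construction would create triangles. What is not clear is whether some large triangle-free graph can imitate it in a less direct way.

\subsubsection{Relationship to Prior Work}
The value $1/2$ was established by Krzywkowski for trees \cite{Krzywkowski_graph} and for odd cycles \cite{Krzywkowski_odd}. Feige \cite{Feige} proved (\ref{eq:conjecture}) for graphs whose chromatic number equals their clique number, which includes all bipartite graphs. He also proved the general bound
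\begin{equation}
h(G)\leq \frac{\omega(G)}{\omega(G)+1},\label{eq:feige}
\end{equation}
which settles the conjecture whenever $\omega(G)+1$ is a power of two. Thus the triangle-free case is the first one that is open. Triangle-free graphs may have arbitrarily large chromatic number, and the best bound for them that we are aware of is the value $2/3$ given by (\ref{eq:feige}).

Hod and Krzywkowski \cite{Hod_Krzywkowski} studied directed graphs, where a clique is a set of players who all see each other. They showed that (\ref{eq:feige}) still holds and is asymptotically attained for every clique number, as in (\ref{eq:chain}). So the conjecture is false for directed graphs, and any improvement of (\ref{eq:feige}) has to use the symmetry of the visibility relation. Caution is also suggested by the related game in which all players must guess correctly. There, triangle-free graphs are known to admit strategies that beat all strategies built from cliques \cite{Cameron_Dang_Riis}.

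Our goal is to decide whether the bound $2/3$ can be approached by undirected triangle-free graphs. The answer turns out to be no.

\section{Problem Statement}
The game is specified by a finite simple graph $G$ on the vertex set $V=\{1,2,\cdots,n\}$, $n\geq1$. The set of neighbors of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. The graph is triangle-free if and only if
\begin{equation}
N(u)\cap N(v)=\emptyset\quad\mbox{for every edge } uv.\label{eq:trianglefree}
\end{equation}

\bigskip
\noindent{\bf Assignments:} A hat assignment is a point $x\in\{0,1\}^n$. The probability of a set of assignments is always taken under the uniform distribution. For $S\subset V$, we write $x\oplus S$ for the assignment obtained by flipping the coordinates in $S$, and we abbreviate $x^v=x\oplus\{v\}$ and $x^{uv}=x\oplus\{u,v\}$.

\bigskip
\noindent{\bf Strategies:} A strategy consists of a function $g_v:\{0,1\}^{N(v)}\rightarrow\{0,1,\mbox{pass}\}$ for each $v\in V$. Player $v$ is \emph{active} at $x$ if $g_v(x_{N(v)})\neq\mbox{pass}$. An active player is \emph{right} if the guess equals $x_v$, and \emph{wrong} otherwise. The following consequences of the definition will be used throughout.
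\begin{enumerate}
\item If $c\notin N(v)$, then $c$ is active at $x$ if and only if $c$ is active at $x^v$.
\item If $c\notin N[v]$, then $c$ is wrong at $x$ if and only if $c$ is wrong at $x^v$.
\item Player $v$ is wrong at $x$ if and only if $v$ is right at $x^v$.
\end{enumerate}

\bigskip
\noindent{\bf Outcomes:} An assignment is \emph{silent} if nobody is active, \emph{spoiled} if somebody is wrong, and \emph{winning} otherwise. The hat number $h(G)$ is the largest probability of the set of winning assignments, over all strategies. Randomness that is independent of the hats, whether private or shared, does not increase it, since the best outcome of the randomness can be fixed in advance.

\section{Results}
In this section we state the results and explain how they fit together. The proofs appear in Appendix \ref{sec:proofs}.

\subsection{Two-Thirds Cannot Be Approached without Triangles}
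\begin{theorem}\label{theorem:main}
Every triangle-free graph $G$ has hat number
\[
h(G)\leq\frac{13}{20}.
\]
\end{theorem}
In view of (\ref{eq:chain}), directed and undirected graphs of clique number two therefore have different suprema of hat numbers. For undirected graphs, the known gap between $2/3$ and $3/4$ is widened as follows.

\begin{corollary}\label{corollary:gap}
A graph has hat number greater than $13/20$ if and only if it contains a triangle, and in that case its hat number is at least $3/4$.
\end{corollary}
The corollary follows from the theorem and the standard strategy on a triangle. A player who sees two equal colors guesses the other color, and otherwise passes. This wins unless all three hats agree.

Theorem \ref{theorem:main} is obtained in two steps. The first describes exactly how a strategy falls short of $2/3$. The second shows that a definite shortfall is unavoidable. For the rest of this section, fix a triangle-free graph and a strategy, and let $w$ be the winning probability.

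\subsection{Where is the difference from two-thirds lost?}\label{sec:accounting}
Say that player $v$ \emph{repairs} $x$ if $v$ is wrong at $x$ and $x^v$ is winning. As we will see, at most two players can repair the same assignment. So the cube is partitioned into the following six sets.
\begin{center}
\begin{tabular}{|c|l|c|}\hline
Set&Assignments&Waste $\varphi$\\\hline
$\mathcal{L}_0$&spoiled, repaired by no player&2\\
$\mathcal{L}_1$&spoiled, repaired by exactly one player&1\\
$\mathcal{L}_2$&spoiled, repaired by exactly two players&0\\
$\mathcal{W}_1$&winning, with exactly one active player&0\\
$\mathcal{W}_+$&winning, with two or more active players&1\\
$\mathcal{Z}$&silent&1\\\hline
\end{tabular}
\end{center}
The last column defines a function $\varphi$ on the cube, which we call the \emph{waste}. Let $a(x)$ be the number of active players at $x$, and let
\[
e=2^{-n}\sum_{x\in\mathcal{W}_+}\big(a(x)-1\big)
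\]
measure the redundant right guesses.

\begin{theorem}\label{theorem:accounting}
For every strategy on a triangle-free graph,
\begin{equation}
2-3w=2\Prob(\mathcal{L}_0)+\Prob(\mathcal{L}_1)+2\Prob(\mathcal{Z})+e.\label{eq:accounting}
\end{equation}
\end{theorem}
This is the counting argument behind (\ref{eq:feige}), due to \cite{Feige}, with the error terms retained. It shows that a strategy close to $2/3$ consists almost entirely of copies of the three efficient assignments of Section \ref{sec:edge}. Let us give them a name.

\bigskip
\noindent{\bf Tile:} A tile is a triple $\{x,x^u,x^v\}$, where $x\in\mathcal{L}_2$ is repaired by $u$ and $v$, and both $x^u$ and $x^v$ belong to $\mathcal{W}_1$. We call $x$ its \emph{center}.

\bigskip
Distinct tiles are disjoint. Indeed, a center determines its two repairing players, and a point $y\in\mathcal{W}_1$ can only lie in the tile centered at $y^c$, where $c$ is the unique active player at $y$.

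\subsubsection{Example}
The fourth corner $x^{uv}$ of a tile is always silent (see the proof of Lemma \ref{lemma:local}). It is tempting to charge each tile to this corner, in the spirit of the excess counting of van Wee for covering codes \cite{vanWee}. The difficulty is that many tiles may have the same fourth corner.

Let $G$ consist of $m$ disjoint edges, each playing the edge strategy. There is just one silent assignment, the all-ones vector. Setting both ends of any one edge to $0$ gives the center of a tile, so this assignment is the fourth corner of $m$ different tiles. The winning probability is $(3/4)^m-(1/4)^m$, which equals $1/2$ for both $m=1$ and $m=2$. For large $m$ the strategy is poor, but the reason is not the number of silent assignments. A general proof must therefore find waste elsewhere, at a distance from the tile that may depend on the tile.

\subsection{Every Tile Is Close to Waste}
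We look for waste at all distances at once, along a single nested family of subcubes. For $p\in\{0,1\}^n$ and $0\leq k\leq n$, define the \emph{cell}
\[
Q_k(p)=\left\{q\in\{0,1\}^n:~q_i=p_i\mbox{ for all }i>k\right\}.
\]
Let $\varphi_k(p)$ be the average of $\varphi$ over $Q_k(p)$, and let
\[
M(p)=\max_{0\leq k\leq n}\varphi_k(p).
\]
The next theorem is the main step.

\begin{theorem}\label{theorem:tile}
Every tile contains a point $p$ with $M(p)\geq 1/6$.
\end{theorem}

The intuition is as follows. Start at the center of a tile, where $u$ and $v$ are both wrong, and re-randomize the hats $1,2,3,\cdots$ in turn. One of two things happens.
\begin{enumerate}
\item Both players are still likely to be wrong when the first of their own hats is reached. Then the silent fourth corner enters a cell of the tile, and the waste there is large.
\item One of them, say $v$, ceases to be wrong with probability one half before that. To avoid waste, the neighbors of $v$ would have to respond by becoming active when this happens, and remain passive when it does not. But in a triangle-free graph, the neighbors of $v$ see none of the hats that $v$ sees. Their activity is independent of what happens to $v$, and waste is again unavoidable.
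\end{enumerate}
The second alternative is where the symmetry of the visibility relation is essential. Finally, because the cells are nested, Doob's maximal inequality \cite{Doob} says that a small amount of waste cannot be close to too many points. This bounds the number of tiles and, together with Theorem \ref{theorem:accounting}, gives Theorem \ref{theorem:main}.

\section{Discussion}
The result shows that the counting bound (\ref{eq:feige}), although it is the last word for directed graphs, is not the last word for undirected ones. It falls short of Feige's conjecture. The supremum of the hat numbers of triangle-free graphs is now known to lie between $1/2$ and $13/20$, and its exact value remains open.

The present argument should not be expected to reach $1/2$ without a new ingredient. It treats an assignment with one repairing player as wasteful, whereas the strategy in which a single player always guesses has only such losing assignments and already achieves $1/2$. A proof of the exact value would also have to be tight for both one and two disjoint edges.

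Larger cliques are another natural direction. The conjecture predicts that (\ref{eq:feige}) cannot be approached unless $\omega(G)+1$ is a power of two, and we have confirmed this prediction for $\omega(G)=2$. The accounting and the maximal inequality have direct counterparts for any clique number. The independence between a player and the activity of that player's neighbors does not, and finding a substitute for it is an interesting open problem.

\bigskip
\section*{Appendix}
\appendix
\section{Proofs}\label{sec:proofs}
Throughout, $G$ is triangle-free and the strategy is fixed.

\subsection{Proof of Theorem \ref{theorem:accounting}}
We begin with the structure of the repairing players.

\begin{lemma}\label{lemma:repair}
A player who repairs $x$ is adjacent to every other player who is wrong at $x$. Consequently, at most two players repair $x$. If $x\in\mathcal{L}_2$, then the two repairing players are adjacent and are the only wrong players at $x$.
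\end{lemma}
{\it Proof:} Suppose that $v$ repairs $x$. If some $c\notin N[v]$ were wrong at $x$, then $c$ would also be wrong at $x^v$, which is winning. This proves the first statement. If $u$ and $v$ both repair $x$, they are therefore adjacent, and any third wrong player would form a triangle with them. \hfill\QED

\bigskip
Player $v$ repairs $x$ if and only if $x^v$ is winning and $v$ is active at $x^v$. Counting these pairs $(x,v)$ in two ways gives
\[
w+e=\Prob(\mathcal{L}_1)+2\Prob(\mathcal{L}_2).
\]
We also have
\begin{equation}
1-w=\Prob(\mathcal{L}_0)+\Prob(\mathcal{L}_1)+\Prob(\mathcal{L}_2)+\Prob(\mathcal{Z}).\label{eq:losing}
\end{equation}
Substituting both into $2-3w=2(1-w)-w$ gives (\ref{eq:accounting}). \hfill\QED

\subsection{Proof of Theorem \ref{theorem:tile}}
The proof uses one deterministic lemma, which we will then average over random perturbations of the tile.

\bigskip
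\noindent{\bf Waste on a square:} Fix an edge $uv$. For an assignment $X$, consider the following four conditions.
\begin{align*}
B_u&:~u\mbox{ is wrong at }X,& A_u&:~\mbox{some player in $N(u)$ is active at }X^u,\\
B_v&:~v\mbox{ is wrong at }X,& A_v&:~\mbox{some player in $N(v)$ is active at }X^v.
\end{align*}
Write $\Phi(X)=\varphi(X)+\varphi(X^u)+\varphi(X^v)$.

\begin{lemma}\label{lemma:local}
For every assignment $X$, the following statements hold.
\begin{enumerate}
\item[(a)] If $B_u$ and $B_v$ hold, then $\Phi(X)\geq {\bf 1}_{A_u}+{\bf 1}_{A_v}$.
\item[(b)] If $B_u$ holds and both $B_v$ and $A_v$ fail, then $\Phi(X)\geq1$. The same is true with $u$ and $v$ exchanged.
\item[(c)] If $B_u$ and $B_v$ hold, then $\Phi(X)+\varphi(X^{uv})\geq1$.
\end{enumerate}
\end{lemma}
{\it Proof:} Recall that $\varphi$ takes non-negative integer values and vanishes exactly on $\mathcal{L}_2\cup\mathcal{W}_1$.

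\medskip
(a) The assignment $X$ is spoiled, so $\varphi(X)$ is $2$ minus the number of players who repair it. By Lemma \ref{lemma:repair}, a repairing player other than $u$ and $v$ would be adjacent to both of them, which is impossible. Therefore
\begin{equation}
\Phi(X)=\sum_{c\in\{u,v\}}\Big(\varphi(X^c)+{\bf 1}\{c\mbox{ does not repair }X\}\Big).\label{eq:split}
\end{equation}
By symmetry, it suffices to show that the term $c=v$ is at least $1$ when $A_v$ holds. Suppose that $A_v$ holds and $\varphi(X^v)=0$. At $X^v$, player $v$ is right and a neighbor of $v$ is also active, so $X^v\notin\mathcal{W}_1$. Hence $X^v\in\mathcal{L}_2$. In particular $X^v$ is not winning, so $v$ does not repair $X$, and the term is $1$.

\medskip
(b) Suppose, to the contrary, that $\varphi(X)=\varphi(X^v)=0$. Since $u$ is wrong at $X$, we have $X\in\mathcal{L}_2$. By Lemma \ref{lemma:repair}, the wrong players at $X$ are exactly $u$ and one neighbor $c$ of $u$. We have $c\neq v$ because $B_v$ fails, and $c\notin N(v)$ by (\ref{eq:trianglefree}). So $c$ is also wrong at $X^v$.

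It follows that $X^v\in\mathcal{L}_2$, and the wrong players at $X^v$ are exactly $c$ and one neighbor $d$ of $c$. We have $d\neq v$ because $c\notin N(v)$, and $d\notin N(v)$ because $A_v$ fails. So $d$ is also wrong at $X$. Since $d\neq c$, this forces $d=u$. But $u\in N(v)$, a contradiction.

\medskip
(c) Suppose that $\Phi(X)=0$. By (\ref{eq:split}), both $u$ and $v$ repair $X$, and both $X^u$ and $X^v$ belong to $\mathcal{W}_1$. Thus $u$ is the only active player at $X^u$, and $v$ is the only active player at $X^v$.

Let $c$ be any player. By (\ref{eq:trianglefree}), $c\notin N(u)$ or $c\notin N(v)$. By symmetry, assume that $c\notin N(u)$. Then $c\neq v$, so $c$ is not active at $X^v$. As $c$ does not see the hat of $u$, it is not active at $X^{uv}$ either. Hence $X^{uv}$ is silent, and $\varphi(X^{uv})=1$. \hfill\QED

\bigskip
Now let $\{x,x^u,x^v\}$ be a tile, labeled so that $u<v$. By Lemma \ref{lemma:repair}, $uv$ is an edge. Assume, for a proof by contradiction, that
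\begin{equation}
M(x)<\frac16,\qquad M(x^u)<\frac16,\qquad M(x^v)<\frac16.\label{eq:assume}
\end{equation}

\bigskip
\noindent{\bf A continuous family of perturbations:} For a real parameter $\theta\in[0,u-1]$, write $\theta=k+\lambda$, with $k$ an integer and $0\leq\lambda<1$. Form a random set $S\subset V$ by independent choices. Each of $1,\cdots,k$ is included with probability $1/2$, the vertex $k+1$ is included with probability $\lambda/2$, and no other vertex is included. Note that $u,v\notin S$, since $\lambda=0$ when $k=u-1$.

For any fixed $p$, the distribution of $p\oplus S$ is a mixture of the uniform distributions on $Q_k(p)$ and $Q_{k+1}(p)$, with weights $1-\lambda$ and $\lambda$. Therefore $\E\,\varphi(p\oplus S)\leq M(p)$. Set $X=x\oplus S$, so that $X^u=x^u\oplus S$ and $X^v=x^v\oplus S$. By (\ref{eq:assume}),
\begin{equation}
\E\,\Phi(X)<\frac12\qquad\mbox{for all }\theta\in[0,u-1].\label{eq:three}
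\end{equation}

\bigskip
\noindent{\bf Independence:} The four conditions above are now events determined by $S$. Define
\[
\sigma=\Prob(B_v),\qquad \tau=\Prob(B_u),\qquad \alpha=\Prob(B_u\cap A_v),\qquad \beta=\Prob(B_v\cap A_u).
\]
These are continuous functions of $\theta$, and $\sigma=\tau=1$ at $\theta=0$.

Since $v\notin S$, the event $B_v$ depends only on $S\cap N(v)$. Let
\[
T=\bigcup_{c\in N(v)}N(c).
\]
By (\ref{eq:trianglefree}), $T$ is disjoint from $N(v)$. Whether a player is active depends only on the hats of that player's neighbors, so $A_v$ depends only on $S\cap T$. Since $u\notin S$ and $N(u)\subset T$, the event $B_u$ also depends only on $S\cap T$. Consequently $B_v$ is independent of the pair $(B_u,A_v)$. In the same way, $B_u$ is independent of the pair $(B_v,A_u)$. Using a bar over an event for its complement, we obtain
\begin{align*}
\Prob(B_u\cap B_v)&=\sigma\tau,\\
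\Prob(B_u\cap B_v\cap A_v)&=\sigma\alpha,&\Prob(B_u\cap\overline{B_v}\cap\overline{A_v})&=(1-\sigma)(\tau-\alpha),\\
\Prob(B_u\cap B_v\cap A_u)&=\tau\beta,&\Prob(B_v\cap\overline{B_u}\cap\overline{A_u})&=(1-\tau)(\sigma-\beta).
\end{align*}

\bigskip
\noindent{\bf Both players remain likely to be wrong:} Put $s=2\sigma-1$ and $t=2\tau-1$. The events $B_u\cap B_v$, $B_u\cap\overline{B_v}$ and $B_v\cap\overline{B_u}$ are disjoint. So parts (a) and (b) of Lemma \ref{lemma:local} give
\begin{eqnarray*}
\E\,\Phi(X)&\geq&\sigma\alpha+\tau\beta+(1-\sigma)(\tau-\alpha)+(1-\tau)(\sigma-\beta)\\
&=&\frac12-\frac{st}{2}+s\alpha+t\beta.
\end{eqnarray*}
Comparing with (\ref{eq:three}), we find that
\begin{equation}
s\alpha+t\beta<\frac{st}{2}\qquad\mbox{for all }\theta\in[0,u-1].\label{eq:key}
\end{equation}
At $\theta=0$ we have $s=t=1$. If $\min(s,t)$ were ever non-positive, then by continuity it would be zero for some $\theta$. At that value, the left side of (\ref{eq:key}) would be non-negative and the right side would be zero, which is impossible. Hence $s>0$ and $t>0$ for all $\theta$, and (\ref{eq:key}) implies
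\begin{equation}
\alpha<\frac t2,\qquad\beta<\frac s2.\label{eq:small}
\end{equation}

\bigskip
\noindent{\bf The fourth corner enters a cell:} Take $\theta=u-1$. Parts (b) and (c) of Lemma \ref{lemma:local}, followed by (\ref{eq:small}), give
\begin{eqnarray}
\E\big[\Phi(X)+\varphi(X^{uv})\big]&\geq&\sigma\tau+(1-\sigma)(\tau-\alpha)+(1-\tau)(\sigma-\beta)\nonumber\\
&=&1-(1-\sigma)(1-\tau)-(1-\sigma)\alpha-(1-\tau)\beta\nonumber\\
&\geq&1-\frac{(1-s)(1-t)+(1-s)t+(1-t)s}{4}\nonumber\\
&=&\frac{3+st}{4}~>~\frac34.\label{eq:four}
\end{eqnarray}
On the other hand, for this value of $\theta$ the set $S$ is a uniformly random subset of $\{1,\cdots,u-1\}$. So $X$ and $X^u$ are uniformly distributed on the two halves of the cell $Q_u(x)$, while $X^v$ and $X^{uv}$ are uniformly distributed on the two halves of the cell $Q_u(x^v)$. By (\ref{eq:assume}),
\[
\E\big[\Phi(X)+\varphi(X^{uv})\big]=2\varphi_u(x)+2\varphi_u(x^v)<\frac23.
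\]
This contradicts (\ref{eq:four}). \hfill\QED

\subsection{Proof of Theorem \ref{theorem:main}}
Let $\Omega=\{p: M(p)\geq1/6\}$. We first recall the proof of the maximal inequality in the form needed here. The set $\Omega$ is the union of all cells on which the average of $\varphi$ is at least $1/6$. Any two cells are nested or disjoint, so $\Omega$ is the disjoint union of the maximal such cells. Summing $\varphi$ over them gives
\begin{equation}
\Prob(\Omega)\leq6\,\E\,\varphi.\label{eq:maximal}
\end{equation}

Let $\mathcal{T}$ be the set of centers of tiles. Every point with $\varphi>0$ lies in $\Omega$, because $M\geq\varphi_0=\varphi$. By Theorem \ref{theorem:tile}, $\Omega$ also contains a point of every tile. The tiles are disjoint and $\varphi$ vanishes on them, so
\[
\Prob(\mathcal{T})+\Prob(\varphi>0)\leq\Prob(\Omega).
\]
Combining this with (\ref{eq:maximal}) and the values of $\varphi$ in Section \ref{sec:accounting},
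\begin{equation}
\Prob(\mathcal{T})\leq11\Prob(\mathcal{L}_0)+5\Prob(\mathcal{L}_1)+5\Prob(\mathcal{W}_+)+5\Prob(\mathcal{Z}).\label{eq:tiles}
\end{equation}

Every point of $\mathcal{L}_2\setminus\mathcal{T}$ has the form $y^c$, where $y\in\mathcal{W}_+$ and $c$ is active at $y$. On $\mathcal{W}_+$ we have $1\leq a(y)-1$ and $a(y)\leq2(a(y)-1)$. Therefore
\begin{equation}
\Prob(\mathcal{W}_+)\leq e,\qquad\Prob(\mathcal{L}_2)\leq\Prob(\mathcal{T})+2e.\label{eq:rest}
\end{equation}
Substituting (\ref{eq:tiles}) and (\ref{eq:rest}) into (\ref{eq:losing}), and then using Theorem \ref{theorem:accounting},
\begin{eqnarray*}
1-w&\leq&12\Prob(\mathcal{L}_0)+6\Prob(\mathcal{L}_1)+6\Prob(\mathcal{Z})+7e\\
&\leq&7\big(2\Prob(\mathcal{L}_0)+\Prob(\mathcal{L}_1)+2\Prob(\mathcal{Z})+e\big)\\
&=&7(2-3w).
\end{eqnarray*}
Hence $20w\leq13$. Since the strategy was arbitrary, $h(G)\leq13/20$. \hfill\QED

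\end{document}
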